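\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}
\title{M\"obius Symmetry and Energy Quantisation in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the equivalence postulate approach, energy quantisation follows from the continuity at infinity of the ratio of two solutions of the Schr\"odinger equation. This theorem is known in one dimension. We show that its literal extension fails in every dimension $D\ge2$: it never allows the ground state, and it allows no level of hydrogen. We then let the amplitude have finitely many poles, which are glued to the point at infinity as the two ends of the real line are glued to each other. This M\"obius covariant condition selects exactly the eigenvalues below the essential spectrum, with all their eigenfunctions. It selects the threshold precisely when there is a solution of minimal growth, and no higher energy. Neither symmetry nor integrability is assumed, and many--body Coulomb potentials are included. Without the gluing, every energy below the threshold would be allowed.
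\end{abstract}

\section{Introduction}

General relativity is deduced from a geometrical principle, while quantum mechanics is usually founded on the probabilistic meaning of the wave function. The discreteness of atomic levels shows the difference. The Schr\"odinger equation has solutions at every energy, and the physical ones are singled out by demanding a finite total probability.

Faraggi and Matone have proposed a geometrical origin for this selection \cite{fmijmp,mobius}. Their equivalence postulate leads to a cocycle condition, which is invariant under M\"obius transformations in any dimension \cite{bfm}. Inversions exchange infinity with a finite point, so the reduced action should be continuous at infinity. In one dimension, for potentials that exceed the energy by a positive margin at large distance, they proved that this holds exactly at the bound state energies \cite{fmtqt,fmijmp,fmmt}. That theorem is the basis of the derivation of energy quantisation in \cite{mobius}.

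The symmetry is thus available in all dimensions, but to our knowledge the theorem is not. The higher dimensional discussion in \cite{fmtpqt} appeals to the known spectrum of a free particle in a bounded domain. The reduced action in three dimensions has been studied by separation of variables \cite{djama,bouda}. Exact quantisation rules in other versions of quantum Hamilton--Jacobi theory concern integrable systems \cite{rkp,girard}. Here we prove a quantisation theorem for general potentials in any dimension, and show that the one dimensional condition has to be amended for this purpose.

The closest mathematical work concerns positive solutions. Solutions of minimal growth were introduced by Agmon \cite{agmon}. Positive solutions that dominate them at infinity are the Evans potentials \cite{nakai,hn}, and their existence for symmetric elliptic operators is a theorem of Ancona \cite{ancona}. Devyver, Fraas and Pinchover \cite{dfp} study ratios of positive solutions on punctured domains, and recognise a ground state by its being dominated at every end. For the ground state our main theorem is essentially a translation of these results. In one dimension it goes back to Milne's rule \cite{milne} and the theory of principal solutions \cite{hartman}.

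The new case is that of excited and degenerate levels in $D\ge2$. There the second solution must satisfy one flux constraint for each independent eigenfunction. It must also stay away from zero on a nodal hypersurface, which may be unbounded.

\section{The Quantum Hamilton--Jacobi Equation}

We begin in one dimension and set $W(q)=V(q)-E$. The cocycle condition leads to the Quantum Stationary Hamilton--Jacobi Equation (QSHJE)
\beq
\frac1{2m}(\partial_qS_0)^2+W+\frac{\hbar^2}{4m}\{S_0,q\}=0,
\eeq
where the braces denote the Schwarzian derivative. Its solutions are given by
\beq
{\rm e}^{2iS_0/\hbar}=\frac{w+i}{w-i},\qquad w=\frac{\psi^D}{\psi},
\label{sw}
\eeq
where $\psi$ and its dual $\psi^D$ are real, linearly independent solutions of the Schr\"odinger equation. The ratio takes values in the circle $\hat\RR=\RR\cup\{\infty\}$. The theorem of \cite{fmtqt,fmmt} states that if $W\ge P^2>0$ outside a bounded interval, then $w$ is a local self--homeomorphism of $\hat\RR$ if and only if there is a square integrable solution. As the Wronskian does not vanish, the requirement is just $w(-\infty)=w(+\infty)$ in $\hat\RR$.

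In $D$ dimensions the QSHJE is the system \cite{bfm}
\beq
\frac1{2m}(\nabla S_0)^2+W-\frac{\hbar^2}{2m}\frac{\Delta R}R=0,\qquad
\nabla\cdot(R^2\nabla S_0)=0,
\label{qshje}
\eeq
with $R>0$. Writing $R\,{\rm e}^{iS_0/\hbar}=\psi^D+i\psi$, it says that $\psi^D$ and $\psi$ are real solutions of
\beq
\Big(-\frac{\hbar^2}{2m}\Delta+W\Big)\psi=0
\label{se}
\eeq
without a common zero, and eq.~(\ref{sw}) still holds. Under a M\"obius transformation $\gamma$ of the sphere $\hat\RR^D=\RR^D\cup\{\infty\}$, with conformal factor $\lambda$, these equations keep their form with
\beq
\tilde W=\lambda^2\,W\circ\gamma,\qquad
\tilde R=\lambda^{(D-2)/2}R\circ\gamma,\qquad
\tilde S_0=S_0\circ\gamma .
\label{cov}
\eeq

\section{The gluing condition}

The real line has two ends. The current $R^2\partial_qS_0$ enters through one and leaves through the other, and the quantisation condition compares the values of $w$ at the two. For $D\ge2$ the space $\RR^D$ has only one end. To restore the comparison we admit further points at which, as at infinity, $R$ may diverge while $S_0$ stays continuous.

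Let $F\subset\RR^D$ be a finite set, whose points we call poles. For $D=1$ we take $F=\emptyset$. The poles and the point at infinity are the ends of $X=\RR^D\setminus F$. We call a pair of real, linearly independent solutions of (\ref{se}) on $X$ {\it admissible} if
\begin{itemize}
\item[(G1)] they have no common zero, and $w=\psi^D/\psi$ extends to a continuous map $\hat\RR^D\to\hat\RR$;
\item[(G2)] $w$ takes the same value at all the ends.
\end{itemize}
An energy is admissible if such a pair exists for some $F$.

The two requirements say that $w$ is continuous on the one--point compactification of $X$. For $D=1$ this is the condition of Faraggi and Matone. By (\ref{cov}) it is M\"obius covariant, and any end may be placed at infinity. It contains no integrability or growth assumption. In terms of $p=\nabla S_0$ it gives
\beq
\int p\cdot dq\in\pi\hbar\,\mathbb{Z}
\label{bs}
\eeq
along every path that joins two ends.

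A real linear change of the pair moves the common value of $w$ to $\infty$. We call the pair {\it normalised} when this has been done. Then
\beq
\psi^D\ne0\ \hbox{near every end},\qquad \psi/\psi^D\to0\ \hbox{at every end}.
\label{norm}
\eeq
We shall also consider (\ref{norm}) by itself. This weaker condition permits common zeros, {\it i.e.} vortices, away from the ends.

\section{Energy quantisation}

We assume that the negative part of $V$ is in the Kato class and its positive part in the local Kato class \cite{simon}. We also assume that $V$ is locally bounded on a connected open set of full measure. This covers every locally bounded potential that is bounded below, and the Coulomb potential of $N$ particles in $D=3N$.

Let $H=-\hbar^2\Delta/2m+V$, and let the threshold $\Sigma\le+\infty$ be the bottom of its essential spectrum. A solution $\psi$ of (\ref{se}) on all of $\RR^D$ has {\it minimal growth} if $\psi=O(h)$ at infinity for every positive solution $h$ defined near infinity. We write $N_E$ for the space of real solutions of minimal growth. If there is no such $h$ we set $N_E=0$.

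\stmt{Theorem 1}{Let $D\ge1$. The functions $\psi$ that occur in normalised admissible pairs are exactly the non--zero elements of $N_E$. In particular:
\begin{itemize}
\item[(a)] an energy $E<\Sigma$ is admissible if and only if it is an eigenvalue of $H$, and $\psi$ then ranges over all its real square integrable eigenfunctions;
\item[(b)] a finite threshold is admissible if and only if $N_\Sigma\ne0$;
\item[(c)] no energy $E>\Sigma$ is admissible.
\end{itemize}
The same holds if vortices are permitted. In that case, for $D\ge2$, at most $\dim N_E$ poles are needed, and they may be placed in any prescribed non--empty open set.}

The hypothesis $W\ge P^2$ at large distance implies $E<\Sigma$, so the theorem of \cite{fmtqt,fmmt} is contained in the case $D=1$ of (a). The second theorem shows that neither the poles nor their gluing can be omitted.

\stmt{Theorem 2}{Let $D\ge2$.
\begin{itemize}
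\item[(a)] At the bottom of the spectrum of $H$ there is no admissible pair with $F=\emptyset$, even if vortices are permitted.
\item[(b)] The same is true at every level of a central potential that contains an $s$--state, provided $W\ge P^2>0$ at large distance.
\item[(c)] If {\rm (G2)} is dropped, every $E<\Sigma$ has a pair satisfying {\rm (G1)} for some finite $F$.
\end{itemize}}

Before the proofs, consider the hydrogen atom. Each of its levels contains an $s$--state. At $E\ge0$ the form of $H-E$ takes negative values outside every ball, so $N_E=0$ by (F2) below. Thus without poles hydrogen has no admissible energy at all.

Now take $F=\{0\}$, so that the two ends are exchanged by inversion. For $E<0$ put $\psi=y(r)/r$ and $\psi^D=y^D(r)/r$, where $y$ and $y^D$ solve the radial $s$--wave equation, with $y(0)=0$ and unit Wronskian. Then
\beq
\partial_rw=1/y^2 .
\eeq
Since $y$ vanishes linearly at the origin, $w(0)=\infty$. At large $r$ the function $y$ either grows or decays exponentially. If it grows, $w(\infty)$ is finite and the gluing fails. If it decays, $w(\infty)=\infty$ and $E$ is a Bohr level $E_n$. In that case $y$ has $n-1$ nodes, $w$ winds $n$ times around $\hat\RR$, and (\ref{bs}) reads $|\int_0^\infty p\,dr|=n\pi\hbar$.

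\section{Solutions of minimal growth}

In the proofs we set $\hbar=2m=1$ and write
$$L=-\Delta+W,\qquad \cE(\phi)=\int(|\nabla\phi|^2+W\phi^2),\qquad \langle u,v\rangle=\int uv .$$
We denote by $\chi$ the characteristic function of the unit ball. We use the following standard facts, which also apply after a bounded function is added to $W$.

\begin{itemize}
\item[(F1)] {\it Local theory} \cite{simon,as,cz}. Distributional solutions are continuous and locally $H^1$. On a compact set they are bounded by a constant times their $L^1$ norm on a neighbourhood. Non--negative solutions obey Harnack's inequality, and locally bounded families of solutions are precompact for locally uniform convergence. On small balls the Dirichlet problem is uniquely solvable and has a positive Green function, which tends to $+\infty$ at its pole if $D\ge2$.

\item[(F2)] {\it Comparison.} If $h>0$ is a solution on an open set, then $\cE(\phi)=\int h^2|\nabla(\phi/h)|^2\ge0$ for test functions $\phi$ supported there. Any other solution $u$ satisfies $\nabla\cdot(h^2\nabla(u/h))=0$. Hence $u/h$ obeys the maximum principle on relatively compact subdomains.

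\item[(F3)] {\it Green function} \cite{cz,pt}. Suppose the form $\tilde\cE$ of an operator $\tilde L$ of this kind satisfies $\tilde\cE(\phi)\ge\int\chi\phi^2$. The Dirichlet Green functions of large balls then increase to a positive symmetric Green function $G(x,y)$. It is continuous off the diagonal, and its singularity is locally comparable to that of the Laplacian. The completion $\cD$ of $C_c^\infty$ under $\tilde\cE$ embeds continuously in $L^2_{\rm loc}$. For compactly supported $f\in L^2$, the potential $Gf$ is the element of $\cD$ with $\tilde\cE(Gf,\cdot)=\langle f,\cdot\rangle$. If $f\ge0$, it is the smallest non--negative solution of $\tilde Lu=f$. Applying (F2) to the approximating Green functions gives $G\mu=O(h)$ for every finite measure $\mu$ of compact support and every positive solution $h$ near infinity.

\item[(F4)] {\it Persson's formula} \cite{persson,cfks}. The number $\Sigma-E$ is the limit as $r\to\infty$ of the infimum of $\cE(\phi)/\langle\phi,\phi\rangle$ over test functions supported in $|q|>r$.

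\item[(F5)] {\it Unique continuation} \cite{fg}. A non--zero solution on $X$ vanishes only on a set of measure zero. This is where the local boundedness of $V$ is used.
\end{itemize}

By (F2) and (F4) there is no positive solution near infinity when $E>\Sigma$, so then $N_E=0$. If $E<\Sigma$, or if such a solution exists, then
\beq
\cE(\phi)\ge\delta\langle\phi,\phi\rangle\quad\hbox{for $\phi$ supported outside some ball},
\label{pos}
\eeq
with $\delta\ge0$, and we may take $\delta>0$ when $E<\Sigma$. We assume (\ref{pos}) for the rest of this section.

Choose smooth functions with $\eta_1^2+\eta_2^2=1$, where $\eta_1$ has compact support and $\eta_2$ vanishes on a neighbourhood of that closed ball. Choose $c\ge0$ with $\cE(\phi)\ge-c\langle\phi,\phi\rangle$ for all $\phi$, and set
\beq
B=(c+\delta)\eta_1^2+|\nabla\eta_1|^2+|\nabla\eta_2|^2+\chi,\qquad \tilde L=L+B .
\eeq
The localisation formula $\cE(\phi)=\sum_i[\cE(\eta_i\phi)-\int|\nabla\eta_i|^2\phi^2]$ gives
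\beq
\tilde\cE(\phi)\ge\int(\delta+\chi)\phi^2 .
\label{sub}
\eeq
Let $G$ be the Green function of $\tilde L$, and put $g=G\chi>0$. The function $B$ is bounded and has compact support, so $L=\tilde L$ near infinity.

The first lemma is Ancona's theorem \cite{ancona}. We give a variational proof, which covers the singular potentials allowed here.

\stmt{Lemma 1}{There is a positive solution of $\tilde LU=0$ on $\RR^D$ with $U/g\to\infty$ at infinity.}

\pf Let $\cC$ be the set of positive solutions of $\tilde Lu=0$ on $\RR^D$ with $\langle\chi,u\rangle=1$. It is convex, and it is compact by (F1). By the symmetry of $G$, the functions $M_y=G(\cdot,y)/g(y)$ satisfy $\langle\chi,M_y\rangle=1$. Hence every sequence $y\to\infty$ has a subsequence along which $M_y$ converges locally uniformly to an element of $\cC$. In particular $\cC$ is not empty.

Fix $\epsilon>0$. The compactly supported elements of the operator domain of $\tilde L$ are dense in its form domain, as one sees by using smooth cutoffs. They are therefore dense in $\cD$. Choose such a $\phi$ with $\tilde\cE(g-\phi)<\epsilon$, and put $\sigma=\chi-\tilde L\phi$. Then $\sigma\in L^2$ is supported in a ball $\Omega$, and $G\sigma=g-\phi$. Thus
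$$\langle\sigma,G\sigma\rangle<\epsilon,\qquad \langle\sigma,u\rangle=1\quad\hbox{for all }u\in\cC .$$
Take $t>0$ with $t\langle\sigma,\sigma\rangle<\epsilon$. Regard $G$ as a bounded non--negative operator on $L^2(\Omega)$, and let $A=(t+G)^{-1}$. The Cauchy--Schwarz inequality gives
$$1\le\langle\sigma,(t+G)\sigma\rangle\,\langle u,Au\rangle\le2\epsilon\,\langle u,Au\rangle,\qquad u\in\cC .$$

Let $U_\epsilon$ minimise $\langle u,Au\rangle$ on $\cC$, and put $\mu=AU_\epsilon$, extended by zero outside $\Omega$. By convexity, $\langle\mu,u\rangle\ge\langle\mu,U_\epsilon\rangle\ge1/(2\epsilon)$ for all $u\in\cC$. Since $G\mu(y)/g(y)=\langle\mu,M_y\rangle$, it follows that
$$\liminf_{y\to\infty}\frac{G\mu(y)}{g(y)}\ge\frac1{2\epsilon}.$$

Next, $t\mu=1_\Omega(U_\epsilon-G\mu)$. So $z=G\mu\in\cD$ solves
$$(\tilde L+t^{-1}1_\Omega)z=t^{-1}1_\Omega U_\epsilon .$$
The operator on the left has the same energy space $\cD$. By (F3) for that operator, $z$ is the smallest non--negative solution of this equation. The function $U_\epsilon$ is also a solution, so $U_\epsilon\ge G\mu$.

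Finally set $U=\sum_{j\ge1}2^{-j}U_{4^{-j}}\in\cC$. Then $\liminf U/g\ge2^{j-1}$ for every $j$. \done

\stmt{Lemma 2}{The space $N_E$ consists of the continuous solutions of $\psi=GB\psi$, and has finite dimension. For $E<\Sigma$ it is the real eigenspace of $H$ at the energy $E$.}

\pf If $\psi=GB\psi$, then $L\psi=0$, and $\psi$ has minimal growth by (F3). Conversely, let $\psi\in N_E$. Then $z=\psi-GB\psi$ solves $\tilde Lz=0$ and is $O(g)=o(U)$. The maximum principle for $z/U$ on large balls gives $z=0$.

The dimension is finite because $GB$ has a weakly singular kernel, and so is compact on a ball containing the support of $B$. If $E<\Sigma$, then $G=(H-E+B)^{-1}$ is bounded on $L^2(\RR^D)$ by (\ref{sub}). The equation $\psi=GB\psi$ is then the eigenvalue equation for $H$. \done

For $D\ge2$ we also need to solve $L\phi=\mu$ when $L$ has a kernel. We use a reduction of Birman--Schwinger type. Let $\Lambda$ be any closed ball about the origin that contains the support of $B$. We call a finite signed measure $\mu$ on $\Lambda$ {\it balanced} if $\int v\,d\mu=0$ for all $v\in N_E$.

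\stmt{Lemma 3}{Let $D\ge2$. For every balanced $\mu$ there is a solution of $L\phi=\mu$ with $\phi=O(g)$ at infinity. For a sequence of balanced $\mu_n$ the solutions can be chosen as follows.
\begin{itemize}
\item[(i)] If $\mu_n\to0$ in $L^D(\Lambda)$, then $\phi_n/U\to0$ uniformly on $\RR^D$.
\item[(ii)] If the $\mu_n$ are supported in a compact set $K$, have bounded total variation and tend weakly to zero, then $\phi_n/U\to0$ uniformly on every closed set disjoint from $K$.
\end{itemize}}

\pf The function $\phi=G(\mu+f)$ is $O(g)$, and it solves $L\phi=\mu$ provided that
\beq
(1-BG)f=BG\mu\quad\hbox{on }\Lambda .
\label{fred}
\eeq
We solve this in $L^p(\Lambda)$, with $p=D$ in case (i) and $p=1$ otherwise. The operator $BG$ is compact there. A solution of the adjoint equation $v=GBv$ is bounded, because a high iterate of the kernel is bounded. By Lemma 2 it is the restriction of an element of $N_E$. For such $v$,
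$$\langle v,BG\mu\rangle=\int GBv\,d\mu=\int v\,d\mu=0 .$$
By the Fredholm alternative, (\ref{fred}) has a solution with $\|f\|_p\le C\|G\mu\|_{L^p(\Lambda)}$.

In case (i), $G$ maps $L^D(\Lambda)$ continuously into $L^\infty_{\rm loc}$. Hence $\phi_n\to0$ locally uniformly.

In case (ii), the map $y\mapsto G(\cdot,y)$ is continuous from $\Lambda$ into $L^1_{\rm loc}$, so $G\mu_n\to0$ in $L^1_{\rm loc}$. Hence $f_n\to0$ in $L^1$ and $\phi_n\to0$ in $L^1_{\rm loc}$. Since $L\phi_n=0$ off $K$, the convergence is locally uniform off $K$ by (F1).

In both cases, choose $r$ larger than the radius of $\Lambda$. Each $\phi_n/U$ tends to zero at infinity. By (F2) its modulus on $|q|\ge r$ is bounded by its maximum on $|q|=r$, and this maximum tends to zero with $n$. \done

\section{Proof of Theorem 1}

\subsection{The gluing condition implies minimal growth}

Suppose that a pair satisfies (\ref{norm}). Then $|\psi^D|$ is a positive solution near each end.

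Let $a$ be a pole. On a small ball about $a$, let $\psi_0$ be the regular solution with the same boundary values as $\psi$. Let $G_a$ be the Green function of $L$ on a slightly larger ball, with pole at $a$. For every $\epsilon>0$ the inequality
$$|\psi-\psi_0|\le\epsilon\,(|\psi^D|+G_a)$$
holds on the boundary of the ball, and also on all sufficiently small spheres about $a$. By (F2) it holds throughout the punctured ball. Thus $\psi=\psi_0$, and $\psi$ extends to a solution on $\RR^D$.

Now let $h$ be any positive solution near infinity. Fix a large $r$, and a constant $C$ with $|\psi|\le Ch$ on $|q|=r$. The inequality $|\psi|\le Ch+\epsilon|\psi^D|$ holds on this sphere and on all sufficiently large ones. By (F2) it holds for $|q|\ge r$. Letting $\epsilon\to0$ gives $\psi=O(h)$, so $0\ne\psi\in N_E$.

\subsection{Construction of the dual solution}\label{dual}

Conversely, let $0\ne\psi\in N_E$. Then (\ref{pos}) holds and $\psi=O(g)=o(U)$.

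For $D=1$, let $\psi^D$ be any independent solution. It has no common zero with $\psi$. Near either end of the line, $U$ and $\psi$ form a basis of solutions. So $\psi^D=\alpha U+\beta\psi$ there with $\alpha\ne0$, and (\ref{norm}) follows.

Let $D\ge2$. Suppose that $\nu=\sum_{a\in F}c_a\delta_a$, with $F\subset\Lambda$ finite and all $c_a\ne0$, is such that $BU-\nu$ is balanced. Take any solution of $L\phi=BU-\nu$ with $\phi=O(g)$, and put
\beq
\psi^D=U+\phi .
\label{psid}
\eeq
Since $LU=-BU$, we have $L\psi^D=-\nu$. Thus $\psi^D$ is a solution on $X$. At infinity $\psi^D/U\to1$. Near a pole, $\psi^D+c_aG_a$ is a distributional solution and hence continuous, so $|\psi^D|\to\infty$. Therefore (\ref{norm}) holds, and it implies that the pair is linearly independent.

By (F5), every non--empty open set contains $k=\dim N_E$ points whose evaluations form a basis of the dual of $N_E$. We may take $\Lambda$ to contain them. A suitable $\nu$ carried by these points makes $BU-\nu$ balanced. This proves the assertion in which vortices are permitted.

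\subsection{Removal of the vortices}\label{vort}

To obtain (G1) we choose $\nu$ and $\phi$ so that $\psi^D>0$ on the closed set $Z=\{\psi=0\}$. We first move the source $BU$ away from $Z$. We then replace it by a Riemann sum, as in the proof of Runge's approximation theorem.

The compact sets
$$K_n=\{q\in\Lambda:\ 1/n\le|\psi(q)|\le n\}$$
avoid $Z$, and the measure of $\Lambda\setminus K_n$ tends to zero by (F5). Fix $n_0$ such that $K_{n_0}$ has positive measure. Again by (F5), the scalar product of $L^2(K_{n_0})$ is non--degenerate on $N_E$. Hence there is a unique $v_n\in N_E$ for which
$$\mu_n=BU\,1_{\Lambda\setminus K_n}-v_n1_{K_{n_0}}$$
is balanced. The first term tends to zero in $L^D$, and therefore so does the second. By Lemma 3(i) we can fix $n\ge n_0$ and a solution of $L\phi_1=\mu_n$ with $|\phi_1|\le U/3$ everywhere. The remaining source $s=BU-\mu_n$ is bounded and supported in $K=K_n$.

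Divide $K$ into finitely many measurable pieces of diameter at most $1/l$. Concentrate the integral of $s$ over each piece at one of its points. The resulting measures have bounded total variation, and they converge weakly to $s$ as $l\to\infty$.

The set $K$ also contains $k$ points whose evaluations form a basis of the dual of $N_E$. By adding masses at these points, which tend to zero with $l$, we obtain finitely supported measures $\nu_l$ on $K$ for which $s-\nu_l$ is balanced. By Lemma 3(ii) we can fix $l$ and a solution of $L\phi_2=s-\nu_l$ with $|\phi_2|\le U/3$ on $Z$.

Now take $\nu=\nu_l$ and $\phi=\phi_1+\phi_2$ in (\ref{psid}). Then $L\phi=BU-\nu$ and $\phi=O(g)$, as required, and
\beq
\psi^D\ge U/3>0\quad\hbox{on }Z .
\eeq
The pair has no common zero, so $w$ is continuous on $X$. By (\ref{norm}) it extends continuously to the ends, with the value $\infty$ at each. The pair is therefore admissible.

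This proves the first assertion of Theorem 1, and with it (b). Statement (a) follows from Lemma 2. Statement (c) follows from $N_E=0$ for $E>\Sigma$. \done

\section{Proof of Theorem 2}

In (a) and (b), suppose that a pair with $F=\emptyset$ satisfies (\ref{norm}). The exterior of a ball is connected for $D\ge2$, so we may assume that $\psi^D>0$ near infinity. This is the step that has no counterpart on the line.

(a) At the bottom of the spectrum there is a positive solution on all of $\RR^D$, by the Allegretto--Piepenbrink theorem \cite{simon}. Hence (F2) applies on every ball. For each $\epsilon>0$ the solutions $\epsilon\psi^D\pm\psi$ are non--negative on all large spheres, and so everywhere. Thus $\psi=0$, a contradiction.

(b) Let $f_s(r)$ be the $s$--state. Any two radial solutions on $\RR^D$ are proportional. Indeed, some non--trivial combination of them vanishes on a small sphere. It then vanishes inside the sphere by (F1), and everywhere by (F5). The spherical mean of $\psi^D$ is therefore a multiple of $f_s$.

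By Theorem 1, $\psi$ is square integrable. Let $f(r)$ be a non--zero partial wave of $\psi$, with angular momentum $\ell$. Integrating $|\psi|=o(\psi^D)$ over spheres gives $f=o(f_s)$.

The functions $y=r^{(D-1)/2}f$ and $y_s=r^{(D-1)/2}f_s$ are square integrable and satisfy
$$y''=(W+c_\ell r^{-2})y,\qquad y_s''=(W+c_0r^{-2})y_s,$$
where $c_\ell=\ell(\ell+D-2)+(D-1)(D-3)/4$. For large $r$ both coefficients exceed some $\kappa^2>0$. After a choice of signs, both functions are positive and convex there. They obey $y(\rho)\le y(r){\rm e}^{-\kappa(\rho-r)}$ for $\rho\ge r$, and likewise for $y_s$. Their Wronskian vanishes at infinity, so
\beq
yy_s'-y_sy'=(c_\ell-c_0)\int_r^\infty\frac{y\,y_s}{\rho^2}\,d\rho
\le\frac{c_\ell-c_0}{2\kappa r^2}\,y(r)y_s(r).
\eeq
Thus the derivative of $\log(y_s/y)$ is at most a constant times $r^{-2}$, and $y_s/y$ is bounded. This contradicts $f=o(f_s)$.

(c) By Theorem 1 we may assume that $N_E=0$, so that every measure is balanced. Lemma 3 gives a function $\psi=O(g)$ with $L\psi=\delta_0$, and $\psi\to+\infty$ at the origin. Apply sections \ref{dual} and \ref{vort} to this $\psi$. The sets $K_n$ avoid the origin, so $\psi^D$ is continuous there. With the origin added to $F$, the pair satisfies (G1). It has $w(0)=0$, and $w=\infty$ at the other ends. \done

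\section{Time parameterisation}

Floyd \cite{floyd} parameterises quantum trajectories by Jacobi's theorem, $t-t_0=\partial_ES_0$. It is argued in \cite{fmtpqt,mobius} that this derivative is undefined, because the spectrum on a compact space is discrete. For a general potential that argument is incomplete. By (\ref{cov}), $W$ acquires a factor $|\tilde q|^{-4}$ under inversion, so it is usually singular at the added point.

Theorem 1 supplies the missing statement in every dimension, whether or not the potential is confining. The admissible energies are the eigenvalues below $\Sigma$, possibly together with $\Sigma$ itself. They can accumulate only at $\Sigma$. Hence no family of admissible reduced actions is defined on an interval of energies, and $\partial_ES_0$ cannot be formed from such a family.

\section{Generalisations}

The condition involves $V$ and $E$ only through $W$. It therefore applies to the stationary Klein--Gordon equation in an electrostatic potential $\Phi$, which is (\ref{se}) with
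\beq
W=\frac{m^2c^4-(E-e\Phi)^2}{2mc^2}.
\eeq
Let $\Phi$ be bounded and tend to zero at infinity, and let $|E|<mc^2$. Then $W$ has a positive limit at infinity. Theorem 1(a), applied to the potential $W$ at zero energy, shows that $E$ is admissible if and only if the Klein--Gordon equation has a non--zero square integrable solution of energy $E$.

\section{Conclusions}

In any dimension, the bound states below the threshold are characterised by a M\"obius covariant continuity condition on the reduced action. Square integrability is a consequence of that condition, and the exact rule (\ref{bs}) holds without separability. Beyond one dimension the condition requires poles. If vortices are accepted, one pole suffices for a non--degenerate level, and it can be placed arbitrarily far away.

The result has limits. We have not deduced (G2) from the cocycle condition. It extends the one dimensional gluing, and Theorem 2 shows that the two obvious alternatives give the wrong spectrum. Like its one dimensional prototype, the condition rejects every energy above $\Sigma$, including any eigenvalue in a gap or in the continuum. The trivial state $W^0\equiv0$ lies at a threshold. It is admissible for $D=1$ and $D=2$, with $w=q$ and $w=\log|q|$. It is not admissible for $D\ge3$, since an entire harmonic function that is $O(|q|^{2-D})$ vanishes. Finally, our construction gives no bound on the number of poles needed to avoid vortices.

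\section*{References}
\begin{thebibliography}{99}
\bibitem{fmijmp} Faraggi A E and Matone M 2000 {\it Int. J. Mod. Phys.} {\bf A15} 1869
\bibitem{mobius} Faraggi A E and Matone M 2015 The M\"obius symmetry of quantum mechanics, arXiv:1502.04456
\bibitem{bfm} Bertoldi G, Faraggi A E and Matone M 2000 {\it Class. Quantum Grav.} {\bf 17} 3965
\bibitem{fmtqt} Faraggi A E and Matone M 1999 {\it Phys. Lett.} {\bf B445} 357
\bibitem{fmmt} Faraggi A E and Matone M 2009 The equivalence postulate of quantum mechanics: main theorems, arXiv:0912.1225
\bibitem{fmtpqt} Faraggi A E and Matone M 2012 Energy quantisation and time parameterisation, arXiv:1211.0798
\bibitem{djama} Djama T 2004 arXiv:quant-ph/0404175
\bibitem{bouda} Bouda A 2009 arXiv:0906.1362
\bibitem{rkp} Sree Ranjani S, Kapoor A K and Panigrahi P K 2009 arXiv:0909.3494
\bibitem{girard} Fusco Girard M 2019 arXiv:1909.06939
\bibitem{agmon} Agmon S 1983 in {\it Methods of Functional Analysis and Theory of Elliptic Equations} (Naples: Liguori) p 19
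\bibitem{nakai} Nakai M 1962 {\it Proc. Japan Acad.} {\bf 38} 624
\bibitem{hn} Hansen W and Netuka I 2013 {\it Math. Ann.} {\bf 356} 1283
\bibitem{ancona} Ancona A 2002 {\it Nagoya Math. J.} {\bf 165} 123
\bibitem{dfp} Devyver B, Fraas M and Pinchover Y 2014 {\it J. Funct. Anal.} {\bf 266} 4422
\bibitem{milne} Milne W E 1930 {\it Phys. Rev.} {\bf 35} 863
\bibitem{hartman} Hartman P 1964 {\it Ordinary Differential Equations} (New York: Wiley) chapter XI
\bibitem{simon} Simon B 1982 {\it Bull. Amer. Math. Soc.} {\bf 7} 447
\bibitem{as} Aizenman M and Simon B 1982 {\it Commun. Pure Appl. Math.} {\bf 35} 209
\bibitem{cz} Chung K L and Zhao Z 1995 {\it From Brownian Motion to Schr\"odinger's Equation} (Berlin: Springer)
\bibitem{pt} Pinchover Y and Tintarev K 2006 {\it J. Funct. Anal.} {\bf 230} 65
\bibitem{persson} Persson A 1960 {\it Math. Scand.} {\bf 8} 143
\bibitem{cfks} Cycon H L, Froese R G, Kirsch W and Simon B 1987 {\it Schr\"odinger Operators} (Berlin: Springer) chapter 3
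\bibitem{fg} de Figueiredo D G and Gossez J-P 1992 {\it Commun. Partial Diff. Eq.} {\bf 17} 339
\bibitem{floyd} Floyd E R 1982 {\it Phys. Rev.} {\bf D26} 1339
\end{thebibliography}

\end{document}
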